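\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{q}[thm]{Question}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}
\def\gp#1{\left\langle#1\right\rangle}

\begin{document}
\title{On equations isolating the identity\\ in finite and locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Markov, a countable group is non-topologizable exactly when some finite system of one-variable equations is solved by every element except $1$. We show that such a system of length $\ell$ can exist in a finite group $N$ only if $\log|N|=O(\ell^{18})$. If $N$ has no non-trivial abelian normal subgroup, the bound improves to $O(\ell\log\ell)$, which is sharp. This is a uniform and quantitative version of Belyaev's theorem on locally finite groups, and it implies that infinite pseudofinite groups have non-discrete Zariski topology. In the opposite direction, we use one equation to construct a non-discrete, non-compact, topologically simple, locally compact group which is $c$-compact.
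\end{abstract}

\section{Introduction}

All topological groups are Hausdorff. We write $g^h=h^{-1}gh$. The symbol $\log$ means the logarithm to base $2$, and all constants implied by $O(\cdot)$ are absolute.

A \emph{system} over a group $G$ is a finite list of equations
$$
a_0x^{\pm1}a_1x^{\pm1}\cdots x^{\pm1}a_t=1,\qquad a_j\in G .
$$
Its \emph{length} is the total number of occurrences of $x$. The system \emph{isolates $1$} in a subgroup $N\le G$ if the identity satisfies none of its equations, while every other element of $N$ satisfies at least one. The Zariski topology of $G$ is discrete if and only if some system isolates $1$ in $G$. Markov \cite{Mar} proved that for countable $G$ this is equivalent to being \emph{non-topologizable}, that is, to having no non-discrete group topology.

The first infinite countable example is due to Olshanskii \cite{Ols}. Klyachko and Trofimov \cite{KT} found a torsion-free one, and Klyachko, Olshanskii and Osin \cite{KOO} found Tarski Monsters in which a single equation isolates $1$. For a recent application see \cite{YZ}. These constructions rest on small cancellation methods. On the other side, infinite countable groups are topologizable if they are solvable (Hesse \cite{Hes}) or locally finite (Belyaev \cite{Bel}). This suggests the following.

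\begin{prob}\label{amen}
Is every countably infinite amenable group topologizable?
\end{prob}

We set out to decide Problem \ref{amen} and did not succeed. The two theorems below are considerably narrower. The first determines, up to a power, how long an isolating system in a finite group has to be.

\begin{thm}\label{main}
Let $N$ be a finite subgroup of a group $G$. Suppose that a system of length at most $\ell$, where $\ell\ge2$, isolates $1$ in $N$, and that its coefficients normalize $N$.
\begin{enumerate}
\item[\rm(a)] We have $\log|N|=O(\ell^{18})$.
\item[\rm(b)] If $N$ has no non-trivial abelian normal subgroup, then $\log|N|=O(\ell\log\ell)$.
\end{enumerate}
Part {\rm(b)} is sharp: in the alternating group $A_n$ the identity is isolated by a system of length $O(n)$.
\end{thm}

\begin{cor}\label{cor}
No system isolates $1$ in a group $G$ in either of the following cases.
\begin{enumerate}
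\item[\rm(a)] Every finite subset of $G$ normalizes finite subgroups of arbitrarily large order.
\item[\rm(b)] $G$ is infinite and pseudofinite, i.e., it satisfies every first order sentence that holds in all finite groups.
\end{enumerate}
In particular, countable groups of either kind are topologizable.
\end{cor}

Case (a) contains Belyaev's theorem. Case (b) needs the uniformity in Theorem \ref{main}, because the coefficients vary with the finite group. The proof of the theorem uses the classification of finite simple groups. For abelian groups the problem is that of covering all points but one by cosets, which was studied by Szegedy \cite{Sz}. Our Lemma \ref{rank} is a non-commutative form of the character and polynomial methods used for such coverings. The related problem of bounding the length of equations satisfied by \emph{all} elements of a finite group was studied by Bradford, Schneider and Thom \cite{BST}.

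The second theorem concerns the application for which the groups in \cite{KOO} were built. Following Dikranjan and Uspenskij \cite{DU}, a topological group $G$ is \emph{$c$-compact} if, for each topological group $Y$, all closed subgroups of $G\times Y$ have closed projections to $Y$. They proved that $c$-compact groups are compact if they are solvable, or connected and locally compact; see \cite{Luk} for further results of this kind. The non-compact examples in \cite{KOO} are discrete. One might therefore expect every locally compact $c$-compact group to be an extension of a compact group by a discrete one. This is false.

\begin{thm}\label{lc}
Let $U$ be a direct product of countably infinitely many non-trivial finite abelian groups of odd order. There is a second countable locally compact group $G$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $G$ is not compact and contains $U$ as an open subgroup.
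\item[\rm(b)] $G$ is topologically simple.
\item[\rm(c)] $G$ is $c$-compact.
\item[\rm(d)] $G$ has finite exponent if $U$ does.
\end{enumerate}
\end{thm}

The equation and the embedding theorem behind Theorem \ref{lc} are those of \cite{KOO}. The idea of obtaining a topologically simple group as a union of groups with shrinking compact open normal subgroups appears in work of Willis \cite{Wil} and of Caprace, Minasyan and Osin \cite{CMO}.

Section 2 contains two counting arguments, which are combined in Section 3 to prove Theorem \ref{main}. Section 4 proves Theorem \ref{lc} and is independent of Sections 2 and 3.

\section{Two ways to find a non-solution}

In this section and the next we assume the hypotheses of Theorem \ref{main}, and we first rewrite the system. If $w(x)=a_0x^{\varepsilon_1}a_1\cdots x^{\varepsilon_t}a_t$ and $b_j=a_0\cdots a_{j-1}$, then
$$
w(x)=(b_1xb_1^{-1})^{\varepsilon_1}\cdots(b_txb_t^{-1})^{\varepsilon_t}\,w(1).
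$$
Discard the equations that have no solution in $N$. The remaining ones take the form
\begin{equation}\label{sys}
u_i(x)=c_i,\qquad i=1,\ldots,k .
\end{equation}
Here $c_i\in N\setminus\{1\}$, and $u_i(x)$ is a product of $\ell_i\ge1$ factors $\sigma(x)^{\pm1}$ with $\sigma\in\Aut N$. We have $k\le\sum\ell_i\le\ell$. Let $S$ consist of the identity and the automorphisms that occur, so that $|S|\le2\ell$.

If $M$ is a characteristic subgroup of $N$, then every non-trivial element of $M$ solves an equation (\ref{sys}) with $c_i\in M$. When working inside $M$ we ignore the other equations.

\subsection*{Matrix coefficients}

Let $L$ be a finite group and $K$ a field. We call $f\colon L\to K$ a \emph{$(d,t)$-function} if there are matrix representations $\rho_1,\ldots,\rho_t$ of $L$ over $K$, of dimension at most $d$, such that $f$ is a linear combination of a constant and of products $e_1(x)\cdots e_t(x)$, where $e_j(x)$ is an entry of $\rho_j(x)$. Since trivial representations are allowed, a $(d,t)$-function is also a $(d,t+1)$-function.

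The entries of $\rho(\sigma(x)^{-1})$ are entries of the representation dual to $\rho\circ\sigma$. Hence, if $\rho$ has dimension at most $d$, every entry of $\rho(u_i(x))-\rho(c_i)$ is a $(d,\ell_i)$-function of $x$. If $\rho(c_i)\ne1$, one of these entries is non-zero at $x=1$.

\begin{lem}\label{rank}
Let $Z\le L$. For each $i$ in a finite set, let $f_i$ be a $(d,\ell_i)$-function on $L$ with $f_i(1)\ne0$. If every $x\in L\setminus Z$ is a zero of some $f_i$, then
$$
|L:Z|\le\prod_i(1+d^{2\ell_i})\le(2d^2)^{\sum\ell_i}.
$$
\end{lem}

\begin{proof}
The entries of a representation of dimension at most $d$ span a space of functions which has dimension at most $d^2$ and is invariant under left translations. Thus $f_i$ lies in an invariant space of dimension at most $1+d^{2\ell_i}$, and $f=\prod f_i$ lies in an invariant space of dimension at most $\prod(1+d^{2\ell_i})$. The function $f$ is non-zero and supported in $Z$. So it has $|L:Z|$ translates with pairwise disjoint supports, and these are linearly independent.
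\end{proof}

\begin{lem}\label{ab}
An abelian characteristic subgroup $Z$ of $N$ has order at most $2^k$. Every prime dividing $|Z|$ is at most $k+1$.
\end{lem}

\begin{proof}
Choose complex characters $\chi_i$ of $Z$ with $\chi_i(c_i)\ne1$. Lemma \ref{rank}, applied with $d=1$ to the functions $\chi_i(u_i(x))-\chi_i(c_i)$, gives $|Z|\le 2^k$.

On a subgroup of $Z$ of prime order $p$, each $u_i$ is a homomorphism, so it is trivial or injective. Each equation therefore has at most one solution in this subgroup, and $p-1\le k$.
\end{proof}

\subsection*{Commuting elements}

We say that $x_1,\ldots,x_m\in N$ are \emph{$S$-commuting} if $\sigma(x_a)$ commutes with $\tau(x_b)$ for all $\sigma,\tau\in S$ and all $a\ne b$. For $A\subseteq\{1,\ldots,m\}$ put $x_A=\prod_{a\in A}x_a$. Then
\begin{equation}\label{prod}
u_i(x_A)=\prod_{a\in A}u_i(x_a),
\end{equation}
and the factors on the right commute. We combine this with the following bound of van Emde Boas and Kruyswijk.

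\begin{lem}[see {\cite[Theorem 1.1]{AGP}}]\label{dav}
Let $B$ be a finite abelian group of exponent dividing $e$. Every sequence of at least $e(1+\ln|B|)$ elements of $B$ has a non-empty subsequence with product $1$.
\end{lem}

\begin{lem}\label{supp}
Let $M$ be a characteristic subgroup of $N$ whose center $Z$ has exponent dividing $e$. Suppose that each $\sigma\in S$ permutes a set $\Omega$, and that each $g\in M$ is assigned a set $\supp g\subseteq\Omega$ so that
\begin{enumerate}
\item[\rm(i)] $\supp g=\emptyset$ if and only if $g\in Z$;
\item[\rm(ii)] $\supp(gh^{-1})\subseteq\supp g\cup\supp h$ and $\supp\sigma(g)=\sigma(\supp g)$.
\end{enumerate}
Let $\mathcal X\subseteq M$ be an $S$-invariant set in which any two elements with disjoint supports commute. If $\mathcal X$ contains $t$ elements whose supports are non-empty, pairwise disjoint and of size at most $3$, then $t=O(e\ell^4)$.
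\end{lem}

\begin{proof}
It follows from (ii) that $\supp(gh)=\supp g\cup\supp h$ whenever the two supports are disjoint.

For every $i$ with $c_i\notin Z$, mark one point of $\supp c_i$. For each $x$ among the $t$ given elements put $\Omega(x)=\bigcup_{\sigma\in S}\sigma(\supp x)$. A point of $\Omega$ belongs to at most $|S|$ of these sets. Hence at most $k|S|$ of them contain a marked point, and each of them meets at most $3|S|^2$ of them. We can therefore choose
$$
m\ge\frac{t-k|S|}{3|S|^2}
$$
elements $x_1,\ldots,x_m$ such that the sets $\Omega(x_a)$ are pairwise disjoint and contain no marked point. These elements are $S$-commuting.

Let $A\ne\emptyset$. Then $x_A$ has non-empty support, so $x_A\ne1$. By (\ref{prod}), the support of $u_i(x_A)$ is the disjoint union of the sets $\supp u_i(x_a)\subseteq\Omega(x_a)$, $a\in A$. In particular, $u_i(x_A)\ne c_i$ whenever $c_i\notin Z$.

Put $z_i(a)=u_i(x_a)$ if this element lies in $Z$, and $z_i(a)=1$ otherwise. By Lemma \ref{ab}, the group $Z^k$ has order at most $2^{k^2}$. Suppose that $m\ge e(1+k^2)$. Lemma \ref{dav} gives a non-empty $A$ with $\prod_{a\in A}z_i(a)=1$ for all $i$. Then each $u_i(x_A)$ is either trivial or non-central, so $u_i(x_A)\ne c_i$ also when $c_i\in Z$. Thus $x_A$ is a non-trivial element solving no equation, a contradiction. Hence $m<e(1+k^2)$, and the bound on $t$ follows.
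\end{proof}

\section{Isolating systems in finite groups}

For part (a) of Theorem \ref{main} we bound a characteristic subgroup of $N$ that contains its own centralizer. We begin with its nilpotent part.

Thompson's critical subgroup theorem \cite[Theorem 5.3.11]{Gor} says that every finite $p$-group $P$ has a characteristic subgroup $C$ such that $C/Z(C)$ is elementary abelian and $C_P(C)=Z(C)$. Fix such a subgroup $C_p$ of $O_p(N)$ for every prime $p$.

\begin{lem}\label{nilp}
We have $\log\prod_p|C_p|=O(\ell^7)$.
\end{lem}

\begin{proof}
Suppose that $C=C_p$ is non-trivial. Lemma \ref{ab} gives $|Z(C)|\le2^k$ and $p\le\ell+1$. So it suffices to prove that $\log|C|=O(\ell^6)$.

Put $e=p$ if $p$ is odd and $e=4$ if $p=2$; in both cases $e\le2\ell$. Commutators in $C$ are central and have order dividing $p$. Therefore $x\mapsto x^e$ is a homomorphism $C\to Z(C)$. Its kernel $M$ is characteristic in $N$, has exponent dividing $e$, and has index at most $2^k$ in $C$.

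Let $m=\lceil e(1+k\ln e)\rceil=O(\ell^2\log\ell)$, and suppose that $|M|>(2^{4\ell^3}e)^m$. We choose $S$-commuting elements $x_1,\ldots,x_m\in M$ with $x_a\notin\gp{x_1,\ldots,x_{a-1}}$ by induction. The element $x_a$ has to centralize the at most $4\ell^2(a-1)$ elements $\sigma^{-1}\tau(x_b)$ with $b<a$ and $\sigma,\tau\in S$. The centralizer of each has index at most $|[C,C]|\le2^\ell$ in $M$. Their intersection therefore has more than $e^m$ elements, while the abelian group $\gp{x_1,\ldots,x_{a-1}}$ has at most $e^{a-1}$. So the choice is possible. Note that $x_A\ne1$ for all $A\ne\emptyset$.

The group $B_i=\gp{u_i(x_1),\ldots,u_i(x_m)}$ is abelian of exponent dividing $e$. If $c_i\in B_i$, choose a homomorphism $\chi_i\colon B_i\to\Z/e\Z$ that is non-zero on $c_i$. Otherwise put $\chi_i=0$. By Lemma \ref{dav} for $(\Z/e\Z)^k$ and by (\ref{prod}), there is a non-empty $A$ with $\chi_i(u_i(x_A))=0$ for all $i$. Then $x_A$ solves no equation, a contradiction. Hence $\log|C|=O(\ell^3m)=O(\ell^6)$.
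\end{proof}

We now list the facts about finite simple groups that we use; see \cite[Chapters 1, 2, 5, 6]{GLS}. Every non-abelian finite simple group $T$ satisfies $|\Aut T|\le|T|^2$. Apart from finitely many exceptions, $T$ is of one of two kinds.

\begin{enumerate}
\item[(A)] $T=A_n$ with $n\ge8$. Then $\Aut T=S_n$, and the Schur multiplier of $T$ has order $2$.
\item[(L)] The universal central extension $L$ of $T$ is the group of fixed points of a Steinberg endomorphism of a simple simply connected algebraic group $\mathbf G$ over $K=\overline{\mathbb F}_p$, and $Z(L)\le Z(\mathbf G)$.
\end{enumerate}

In case (L), let $r$ be the rank of $\mathbf G$. Then the following hold.
\begin{enumerate}
\item[(L1)] $|T|\ge2^{r^2/4}$.
\item[(L2)] $T$ has a faithful representation over $K$ of dimension at most $4r^2$.
\item[(L3)] $Z(L)$ is a $p'$-group of exponent at most $4r$. For each homomorphism $\psi\colon Z(L)\to K^\times$ there is a representation of $L$ of dimension at most $2^{r+1}$ in which $Z(L)$ acts by the scalars $\psi$.
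\end{enumerate}
Property (L1) follows from the order of a Sylow $p$-subgroup. For (L2) take the adjoint representation. For (L3) extend $\psi$ to $Z(\mathbf G)$ and take the irreducible module whose highest weight is zero or minuscule and restricts to $\psi$.

Recall that a \emph{component} of $N$ is a subnormal quasisimple subgroup. Distinct components commute, and $\Aut N$ permutes them. Let $E$ denote their product.

\begin{lem}\label{simple}
Let $T$ be the simple quotient of a component of $N$. In case {\rm(A)} we have $n=O(\ell^4)$. In case {\rm(L)} we have $r=O(\ell)$ and $\log|T|=O(\ell^2)$.
\end{lem}

\begin{proof}
Let $M$ be the product of all components $L_1,\ldots,L_s$ with simple quotient $T$, and let $Z=Z(M)$. Then $M$ is characteristic in $N$ and $M/Z\cong T^s$.

In case (A), the group $Z$ has exponent at most $2$. The group $M/Z$ acts on the disjoint union $\Omega$ of $s$ sets of size $n$, and its automorphisms are induced by permutations of $\Omega$. Let $\supp g$ be the set of points moved by $g$. Let $\mathcal X$ consist of the elements of order $3$ that act as $3$-cycles; every $3$-cycle in $M/Z$ lifts to such an element. If $x,y\in\mathcal X$ have disjoint supports, then $[x,y]\in Z$ and $[x,y]^3=[x^3,y]=1$, so $[x,y]=1$. Lemma \ref{supp} now gives $\lfloor n/3\rfloor=O(\ell^4)$.

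In case (L), there is an epimorphism $\pi\colon L^s\to M$ with central kernel that maps the $j$th factor onto $L_j$. For $x\in L$ write $\bar x=\pi(x,1,\ldots,1)$. Each $\sigma\in S$ maps $L_1$ isomorphically onto some $L_j$, and this isomorphism lifts to the universal central extensions. Hence
$$
u_i(\bar x)=\pi\bigl(g_{i1}(x),\ldots,g_{is}(x)\bigr),
$$
where each $g_{ij}(x)$ is a possibly empty product of factors $\alpha(x)^{\pm1}$ with $\alpha\in\Aut L$. For fixed $i$, the total number of these factors is $\ell_i$.

Put $d=4^r$, so that $d\ge4r^2$ and $d\ge2^{r+1}$. For each $i$ we construct a $(d,\ell_i)$-function $f_i\colon L\to K$ such that $f_i(1)\ne0$, and $f_i(x)=0$ whenever $u_i(\bar x)=c_i$.

If $c_i\notin Z$, choose $j$ such that the $j$th coordinate $\gamma$ of the image of $c_i$ in $T^s$ is non-trivial. Let $\rho$ be the representation in (L2), viewed also as a representation of $L$. Take for $f_i$ an entry of $\rho(g_{ij}(x))-\rho(\gamma)$ that is non-zero at $x=1$.

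If $c_i\in Z$, note that $\pi^{-1}(Z)=Z(L)^s$. So $Z$ is a $p'$-group, and there is a homomorphism $\psi\colon Z\to K^\times$ with $\psi(c_i)\ne1$. Write
$$
\psi\pi(z_1,\ldots,z_s)=\psi_1(z_1)\cdots\psi_s(z_s),\qquad z_j\in Z(L).
$$
Let $\rho_j$ be the representation that (L3) provides for $\psi_j$, and put
$$
f_i(x)=\prod_{j=1}^s\rho_j(g_{ij}(x))_{11}-\psi(c_i),
$$
where the subscript denotes the top left entry. Then $f_i(1)=1-\psi(c_i)\ne0$. If $u_i(\bar x)=c_i$, all the $g_{ij}(x)$ are central and the product equals $\psi(c_i)$, as required.

If $x\notin Z(L)$, then $\bar x\ne1$, so some $f_i$ vanishes at $x$. By Lemma \ref{rank} and (L1),
$$
r^2/4\le\log|T|\le\ell\log(2d^2)=(4r+1)\ell .
$$
Thus $r\le20\ell$ and $\log|T|\le100\ell^2$.
\end{proof}

\begin{lem}\label{layer}
We have $\log|E|=O(\ell^9)$.
\end{lem}

\begin{proof}
Fix $e\ge 1$. Let $\Omega$ be the set of components whose simple quotient has Schur multiplier of exponent $e$, and let $M$ be their product. Then $M$ is characteristic in $N$, its center has exponent dividing $e$, and $M/Z(M)$ is a direct product of simple groups indexed by $\Omega$. Let $\supp g$ be the set of non-trivial coordinates of $gZ(M)$, and let $\mathcal X$ be the union of the components in $\Omega$. Lemma \ref{supp} gives $|\Omega|=O(e\ell^4)$.

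By Lemma \ref{simple} and (L3), only values $e=O(\ell)$ occur. So $N$ has $O(\ell^6)$ components. At most $O(\ell^4)$ of them are of kind (A), and for these $\log|T|=O(\ell^4\log\ell)$. For all others $\log|T|=O(\ell^2)$. Finally, $|Z(E)|\le2^k$ by Lemma \ref{ab}. Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Put $X=E\prod_pC_p$ and $Y=C_N(X)$. Both are normal in $N$, and $\log|X|=O(\ell^9)$ by Lemmas \ref{nilp} and \ref{layer}.

A component of $Y$ would be a component of $N$ centralizing itself, so $Y$ has no components. For every $p$, the subgroup $O_p(Y)$ lies in $O_p(N)$ and centralizes $C_p$, so it lies in $Z(C_p)$. Hence the generalized Fitting subgroup $F^*(Y)$ is contained in $X$, and is therefore central in $Y$. The generalized Fitting subgroup of a finite group contains its own centralizer \cite[(31.13)]{Asch}, so $Y=F^*(Y)\le X$.

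The quotient $N/Y$ embeds in $\Aut X$, and $X$ is generated by at most $\log|X|$ elements. Therefore
$$
\log|N|\le\log|X|+(\log|X|)^2=O(\ell^{18}).
$$

(b) Now the socle of $N$ is a direct product of characteristic subgroups $M_T\cong T^{s_T}$, for pairwise non-isomorphic non-abelian simple groups $T$, and its centralizer in $N$ is trivial. Let $\ell_T$ be the sum of the numbers $\ell_i$ with $c_i\in M_T$. Distinct subgroups $M_T$ intersect trivially, so $\sum_T\ell_T\le\ell$.

Fix $T$ and a faithful representation of it, of dimension $d\le|T|$. We take $d=n$ in case (A), $d\le 4r^2$ in case (L), and the regular representation for the exceptions. Each $c_i\in M_T$ is non-trivial in the composition of this representation with some coordinate projection. Lemma \ref{rank} gives
\begin{equation}\label{soc}
|T|^{s_T}\le(2d^2)^{\ell_T}.
\end{equation}
In particular, $s_T\le3\ell_T$. In case (A), inequality (\ref{soc}) forces $n=O(\ell)$. In case (L) we have $r=O(\ell)$ by Lemma \ref{simple}. So $d=O(\ell^2)$ in all cases, and $\log|M_T|=O(\ell_T\log\ell)$. Since $N$ embeds in $\prod_T(\Aut T\wr S_{s_T})$, we obtain
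$$
\log|N|\le\sum_T\bigl(2\log|M_T|+s_T\log s_T\bigr)=O(\ell\log\ell).
$$

It remains to construct the system in $A_n$, and we may assume that $n\ge8$. For each point $i$ fix a set $J_i$ of seven other points. Take all equations
$$
[a^x,b]=1,\qquad a=(i\ j_1\ j_2),\quad b=(i\ j_3\ j_4),
$$
where $j_1,\ldots,j_4\in J_i$ are distinct. There are at most $840n$ of them, each of length $4$. The identity solves none, since $a$ and $b$ do not commute.

Suppose that $x$ moves $i$. Choose $j_1,j_2\in J_i$ with $j_1^x,j_2^x\ne i$. Then choose $j_3,j_4\in J_i$ outside $\{j_1,j_2,i^x,j_1^x,j_2^x\}$. The cycles $a^x$ and $b$ are disjoint, so $x$ solves the corresponding equation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that a system isolates $1$ in $G$. It then isolates $1$ in every subgroup. In case (a) its coefficients normalize arbitrarily large finite subgroups, contrary to Theorem \ref{main}.

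In case (b), the existence of coefficients for which a system of the same shape isolates $1$ is a first order sentence. By Theorem \ref{main}, there is a number $m$ such that every finite group satisfying this sentence has at most $m$ elements. This implication is again a first order sentence, so it holds in $G$, and $G$ is finite. The last assertion follows from Markov's theorem.
\end{proof}

\section{A simple locally compact $c$-compact group}

We use the two-factor case of Obraztsov's embedding theorem \cite{Ob} (see also \cite[Theorem 35.1]{book}), in the form stated in \cite[Section 2]{KOO}, together with \cite[Lemma 2.2]{KOO}.

\begin{thm}\label{obr}
Let $n$ be a sufficiently large odd integer. For every non-trivial countable group $A$ without involutions there is a countably infinite simple group $O(A)$, containing $A$ as a proper subgroup, with the following properties.
\begin{enumerate}
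\item[\rm(a)] Every proper subgroup of $O(A)$ is cyclic of order dividing $n$ or conjugate to a subgroup of $A$.
\item[\rm(b)] If $1\ne a\in A$ and $b\in O(A)\setminus A$, then $\gp{a,b}=O(A)$.
\item[\rm(c)] If $1\ne a\in A$ and $b\in O(A)\setminus A$, then $(aa^b)^n=1$.
\end{enumerate}
\end{thm}

Here $O(A)$ is the group that Obraztsov's theorem assigns to the pair $A$, $\Z/n\Z$. Part (c) follows from (a), because by \cite[Lemma 2.2]{KOO} the element $aa^b$ is not conjugate to an element of $A$. Note that $O(A)$ has no involutions, by (a).

Fix such an $n$, and write $U=\prod_{j\ge0}F_j$ as in Theorem \ref{lc}. Let $D_0=\gp g$ be cyclic of odd prime order not dividing $n$. Define
$$
D_{j+1}=O(D_j\times F_j),\qquad U_j=\prod_{i\ge j}F_i,\qquad G_j=D_j\times U_j .
$$
Give $D_j$ the discrete topology and $U_j$ the product topology. Then
$$
G_j=(D_j\times F_j)\times U_{j+1}
$$
is an open subgroup of $G_{j+1}$. The union $G=\bigcup_jG_j$ is a second countable locally compact group in which every $G_j$ is open. The subgroup $G_0=\gp g\times U$ is compact, and $D_1$ is infinite and discrete.

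Let $\pi_j\colon G_j\to D_j$ be the projection, and put $D_\infty=\bigcup_jD_j$ and $G_\infty=G$. The groups $D_j$ with $1\le j\le\infty$ are simple. The subgroup $D_\infty$ is dense, since $D_\infty U_j=G$ for all finite $j$.

\begin{lem}\label{eq}
We have $(gg^x)^n=1$ for every $x\in G\setminus G_0$.
\end{lem}

\begin{proof}
Let $x\in G_{j+1}\setminus G_j$ and $b=\pi_{j+1}(x)$. Then $b\notin D_j\times F_j$ and $g^x=g^b$. Apply Theorem \ref{obr}(c).
\end{proof}

\begin{lem}\label{sub}
Let $P$ be any subgroup of $G$, not necessarily closed. Either $P$ has compact closure, or some conjugate $P'$ of $P$ satisfies $D_j\le P'\le G_j$ for some $1\le j\le\infty$.
\end{lem}

\begin{proof}
For finite $j\ge1$, the group $U_j$ is abelian and $D_j$ is perfect. Therefore
\begin{equation}\label{onto}
\text{if }Q\le G_j\text{ and }\pi_j(Q)=D_j,\text{ then }D_j=[Q,Q]\le Q .
\end{equation}

First suppose that $P\le G_j$ with $j$ finite, and argue by induction on $j$. The case $j=0$ is clear. Let $j\ge1$. If $\pi_j(P)=D_j$, apply (\ref{onto}). If $\pi_j(P)$ is finite, then $P$ has compact closure. In the remaining case, Theorem \ref{obr}(a) shows that $P$ is conjugate into $G_{j-1}$, and the inductive hypothesis applies.

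Now suppose that $P$ lies in no $G_j$ with $j$ finite. Pick $1\ne a\in P$. Since $\bigcap_jU_j=\{1\}$, for all large $j$ the element $\pi_{j+1}(a)$ is a non-trivial element of $D_j\times F_j$. For infinitely many $j$ there is also some $b\in P\cap(G_{j+1}\setminus G_j)$. For such $j$, Theorem \ref{obr}(b) gives $\pi_{j+1}(\gp{a,b})=D_{j+1}$, so $D_{j+1}\le P$ by (\ref{onto}). Hence $D_\infty\le P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
Part (a) has been established. By Theorem \ref{obr}(a) and induction, the exponent of every $G_j$ divides the least common multiple of $n$, $|D_0|$ and the exponent of $U$. This gives (d).

To prove (b), let $R$ be a closed normal subgroup and let $1\ne a\in R$. For all large $j$ we have $a\in G_j$ and $\pi_j(a)\ne1$. Since $D_j$ has trivial center, $R\cap D_j$ contains a non-trivial commutator $[a,b]$ with $b\in D_j$. Thus $D_j\le R$. So $R$ contains the dense subgroup $D_\infty$, and $R=G$.

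We turn to (c). Let $Y$ be a topological group and $H$ a closed subgroup of $G\times Y$. Denote by $P\le G$ and $Q\le Y$ the projections of $H$. We must show that $Q$ is closed. Projections along compact spaces are closed maps, so this is clear if $P$ has compact closure. By Lemma \ref{sub}, after conjugating $H$ by an element of $G\times\{1\}$ we may assume that $D_j\le P\le G_j$ with $1\le j\le\infty$.

Let $Q_0$ be the projection of $H\cap(G_0\times Y)$ to $Y$. It is closed because $G_0$ is compact. The subgroup
$$
R=\{x\in D_j\mid(x,1)\in H\}
$$
is normal in the simple group $D_j$, so there are two cases.

If $R=D_j$, then $Q=Q_0$ because $G_j\subseteq D_jG_0$, and we are done.

Suppose that $R=\{1\}$. Choose $h\in Y$ with $(g,h)\in H$, and put
$$
W=\{y\in Y\mid(1,(hh^y)^n)\notin H\}.
$$
This set is open. It contains $1$: otherwise both $(g^{2n},h^{2n})$ and $(1,h^{2n})$ would lie in $H$, and $g^{2n}$ would be a non-trivial element of $R$. If $(x,y)\in H$ and $x\notin G_0$, then by Lemma \ref{eq}
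$$
(1,(hh^y)^n)=((gg^x)^n,(hh^y)^n)\in H,
$$
so $y\notin W$. Hence $Q\cap W=Q_0\cap W$ is closed in $W$. A subgroup that is closed in some neighborhood of the identity is closed, so $Q$ is closed.
\end{proof}

\section{Open questions}

Theorem \ref{main} applies only when the coefficients normalize a large finite subgroup. An infinite locally finite normal subgroup need not contain one, so the following special case of Problem \ref{amen} is not covered.

\begin{q}
Is every countable group with an infinite locally finite normal subgroup topologizable?
\end{q}

The group in Theorem \ref{lc} is an increasing union of proper open subgroups, and its construction relies on this.

\begin{q}
Does every compactly generated locally compact $c$-compact group have a compact open normal subgroup?
\end{q}

\end{document}
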